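\documentclass[aps,prl,reprint,floatfix,a4paper,nofootinbib,amsmath]{revtex4-1}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\al}{\alpha}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Ord}{\mathcal{O}}
\begin{document}
\title{Optimal power accuracy in the determination of the gluon condensate
in four-dimensional SU(3) gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive a formula that gives the gluon condensate of SU(3) gauge theory,
and its renormalon ambiguity, from the average plaquette with an error that
vanishes like a power of the lattice spacing $a$. Existing determinations
converge only logarithmically. The formula needs neither the renormalon
normalization nor higher orders of the $\beta$-function. Assuming the operator
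product expansion and Borel singularities on the positive axis only, the
coefficients up to the minimal term fix the perturbative sum to
$\Ord(a^{7.44})$, compared with $a^4$ for truncation and $a^{5.62}$ for an
exactly known terminant. The first 30\% of these coefficients resolve the
condensate, and 66\% reach the limit set by dimension six operators.
We prove that no summation method has better exponents under the same
assumptions. The results are analytic; we do not obtain a new numerical value.
\end{abstract}
\maketitle

The operator product expansion (OPE)~\cite{Wilson,SVZ} writes a
short-distance observable as a perturbative series plus power corrections,
whose coefficients are expectation values of local operators. The series
diverges because of renormalons~\cite{Beneke}, and its smallest term is as
large as the first power correction. To measure that correction one must
therefore define the sum of the series, and then evaluate this sum more
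accurately than any truncation can.

In gluodynamics the first correction is the gluon condensate
\be
\langle O_{\G}\rangle=-\frac{2}{\beta_0}\left\langle
\frac{\beta(\al)}{\al}G^a_{\mu\nu}G^a_{\mu\nu}\right\rangle\,,
\ee
where $\beta(\al)=d\al/d\ln\mu=-\beta_0\al^2/(2\pi)+\cdots$ and $\beta_0=11$.
It enters the infinite volume average plaquette of the Wilson action as
\be
\label{eq:OPE}
\langle P\rangle=\sum_{n\geq0}p_n\al^{n+1}
+\frac{\pi^2}{36}C_{\G}(\al)\,a^4\langle O_{\G}\rangle+\Ord(a^6)\,.
\ee
Here $\al=3/(2\pi\beta)$ is the bare coupling, and logarithms of $a$ are
omitted from error terms.

Determinations based on Eq.~(\ref{eq:OPE}) go back to Ref.~\cite{DGR};
see also Refs.~\cite{Lee,Horsley}. Bali, Bauer and Pineda computed 35
coefficients $p_n$~\cite{BBP1} and truncated the series at its minimal term.
They found $\langle O_{\G}\rangle=3.18(29)\,r_0^{-4}$, with a prescription
ambiguity $\delta\langle O_{\G}\rangle$ of the same size~\cite{BBP2}.
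The most accurate determination we know of is by Ayala, Lobregat and
Pineda~\cite{ALP1,ALP2}. They defined the sum as the principal value (PV) of
the Borel integral, added the terminant of the leading renormalon to the
truncated series, and obtained
\be
\label{eq:ALP}
\langle O_{\G}\rangle_{\PV}=3.15(18)\,r_0^{-4}\,.
\ee
With an exact terminant their error on the sum would be
$a^{4+4\ln(3/2)}\approx a^{5.62}$. However, the terminant is proportional to
the renormalon normalization $Z_P$, which is known to 40\%. Moreover, both the
terminant and $C_{\G}$ depend on all orders of the lattice $\beta$-function
and had to be truncated. The systematic error on the condensate then decreases
only like a power of $\al\sim1/|\ln a|$. The gradient flow offers a different,
cut-off dependent condensate~\cite{BT}, but does not determine the PV one.

In this Letter we remove all of these logarithmic errors. We also find the
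best power of $a$ that can be reached with a given number of coefficients.

We use the variable
\be
z=\frac{8\pi}{\beta_0\al}=\frac{16\pi^2}{33}\beta\,,\quad
a^4\propto z^{\gamma}e^{-z}\left[1+\Ord(1/z)\right],
\ee
where $\gamma=2\beta_1/\beta_0^2=204/121$. The minimal term is at
$n\approx z$. The Borel transform and the lateral Borel sum are
\begin{align}
B(u)&=\sum_{n\geq0}\hat p_nu^n\,,\quad
\hat p_n=\frac{p_n}{n!}\left(\frac{8\pi}{\beta_0}\right)^{n+1},\\
\label{eq:Splus}
S_+(z)&=\int_0^{\infty}du\,e^{-zu}B(u)\,,
\end{align}
where the path passes above the singularities on the positive axis.
The PV sum is $\re S_+$. In this normalization the renormalons of dimension
four and six are at $u=1$ and $u=3/2$.

We make two assumptions. Both are standard, and neither has been proven for
the SU(3) theory.

(A) $B$ is analytic in the plane cut along $[1,\infty)$ and
$(-\infty,-1/\kappa]$, for some $\kappa\geq0$. There is a $z_0$ such that
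$e^{-z_0u}B(u)$ is bounded on every half-strip $\re u\geq0$,
$0<y_1\leq\im u\leq y_2$.

The first part is the usual picture of the Borel plane~\cite{Beneke,CF1}.
The second ensures that Eq.~(\ref{eq:Splus}) exists for $z>z_0$.
The lattice has no ultraviolet renormalons, so the natural value is
$\kappa=0$, meaning no negative cut. We keep $\kappa$ free, and show later
what remains if (A) is weakened.

(B) Equation~(\ref{eq:OPE}) holds with the series replaced by $S_+$ and
$\langle O_{\G}\rangle$ by a complex constant $G_+$~\cite{David}.

The real part of (B) is the starting point of Ref.~\cite{ALP2}, and its
imaginary part is the cancellation of the renormalon ambiguity. In the
conventions of Refs.~\cite{BBP2,ALP2},
\be
G_+=\langle O_{\G}\rangle_{\PV}-i\sqrt{\pi/2}\;\delta\langle O_{\G}\rangle\,.
\ee

We first eliminate the Wilson coefficient. The trace anomaly fixes
$C_{\G}=-\beta_0\al^2/[2\pi\beta(\al)]$ exactly~\cite{DPV,BBP1}.
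Since $\beta(\al)=-d\al/d\ln a$, this says that $C_{\G}a^4=-da^4/dz$.
Integrating (B) over an interval of fixed length $h>0$ gives
\be
\label{eq:sumrule}
G_+=\frac{36}{\pi^2}\,
\frac{\int_z^{z+h}dz'\left[\langle P\rangle-S_+\right](z')}
{a^4(z)-a^4(z+h)}+\Ord(a^2)\,.
\ee
This is the integral method of lattice thermodynamics~\cite{Boyd}, applied to
the vacuum. No derivative of $a$ appears, and the denominator is
asymptotically $(1-e^{-h})a^4$. Taking $a$ from any measured scale, such as
$r_0$, therefore only changes the $\Ord(a^2)$ term.

The treatment of $C_{\G}$ matters at present couplings. At $\beta=6$ the
slope $d\ln a/d\beta=-1.7331$ of Ref.~\cite{NS} corresponds to $C_{\G}=1.45$,
while the truncated series used in Refs.~\cite{BBP2,ALP2} gives $0.99$.
The difference mixes higher orders in $\al$ with powers of $a$.
In Eq.~(\ref{eq:sumrule}) only powers are left to extrapolate.

Next we approximate $S_+$. The cut plane is mapped onto the disc $|w|<1$ by
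\begin{align}
w&=\frac{\sqrt{1+\kappa u}-\sqrt{1-u}}{\sqrt{1+\kappa u}+\sqrt{1-u}}\,,\\
\label{eq:map}
\frac1u&=m+\frac l2\left(w+\frac1w\right),
\end{align}
where $m=(1-\kappa)/2$ and $l=(1+\kappa)/2$. We expand $B=\sum_kq_kw^k$
and define
\be
\label{eq:SN}
S^{(N)}(z)=\sum_{k=0}^{N-1}q_kW_k(z)\,,\quad
W_k=\int_0^\infty\!du\,e^{-zu}w^k\,,
\ee
with the same path as in Eq.~(\ref{eq:Splus}). This is a linear combination of
$p_0,\ldots,p_{N-1}$. For $\kappa=0$ one has $q_0=\hat p_0$ and
\be
q_k=\sum_{n=1}^k(-1)^{k-n}4^n\binom{k+n-1}{k-n}\hat p_n\,.
\ee

Conformal Borel summation is a classical method~\cite{LGZJ}. The above form
is due to Caprini and Fischer~\cite{CF1}, who also studied $k\to\infty$ at
fixed coupling with saddle point methods~\cite{CF2}. Caprini proposed it as
an alternative to hyperasymptotics~\cite{Caprini}. Costin and Dunne quantified
its gain in precision~\cite{CD1} and proved that it reconstructs $B$ optimally
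at each fixed $u$~\cite{CD2}. A determination of the condensate needs the
error of the integral in the joint limit
\be
z\to\infty\,,\quad N=\lceil\nu z\rceil\,,\quad\nu>0\ \text{fixed}\,,
\ee
where $\nu=1$ corresponds to stopping at the minimal term. To our knowledge
the error exponent in this limit and its optimality are new.

The key step is the choice of the path. On each circle $|w|=e^{-\tau}$ we take
the point with $\im u\geq0$ at which $\re u$ is largest, and call this largest
value $M(\tau)$. Write $1/u=X+iY$, $c=\cosh\tau$ and $T=\tanh\tau$.
By Eq.~(\ref{eq:map}) the circle is the ellipse $Y^2=T^2[l^2c^2-(X-m)^2]$.
For $0<X\leq m+lc$ this gives
\be
\frac1{\re u}=X+\frac{Y^2}{X}
=\frac{X}{c^2}+2mT^2+\frac{T^2(l^2c^2-m^2)}{X}\,.
\ee
The right hand side is smallest at $X=\sinh\tau\sqrt{l^2c^2-m^2}$.
This point is in the allowed range if and only if $lc^2\leq mc+2l$, which
defines an interval $\tau\leq\tau_c$. Otherwise the minimum is at $X=m+lc$.
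Using $l^2-m^2=\kappa$ we obtain
\be
\label{eq:M}
\frac1{M(\tau)}=
\begin{cases}
m+l\cosh\tau\,,&\tau\geq\tau_c\,,\\[2pt]
2T\left(mT+\sqrt{\kappa+m^2T^2}\right),&\tau\leq\tau_c\,.
\end{cases}
\ee
As $\tau$ decreases from $\infty$ to $0$, the chosen points trace a continuous
curve $\Gamma$. It follows the real axis from $0$ to $M(\tau_c)<1$ and then
enters the upper half-plane, where $M\to\infty$. We define
\be
\label{eq:E}
E(\nu)=\min_{\tau>0}\left[M(\tau)+\nu\tau\right],
\ee
so that $|e^{-zu}w^N|\leq e^{-zE(\nu)}$ everywhere on $\Gamma$.

We now bound the error. Fix $\tau_0<\tau_c$ with $M(\tau_0)>E(\nu)$.
By (A) we may integrate along $\Gamma$ up to $\tau=\tau_0$ and then
horizontally to infinity. Since $B$ is analytic for $|w|<1$, Cauchy's estimate
gives $|q_k|\leq C_\eta e^{\eta k}$ for every $\eta>0$. We take $\eta<\tau_0$.
On the first part of the path, which has finite length,
\be
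\Big|e^{-zu}\sum_{k\geq N}q_kw^k\Big|\leq
\frac{C_\eta\,e^{\eta N}}{1-e^{\eta-\tau_0}}\,e^{-zE(\nu)}\,.
\ee
On the horizontal part $\re u\geq M(\tau_0)>E(\nu)$. There $B$ is bounded by
(A), and the truncated sum by $NC_\eta e^{\eta N}$. This part therefore also
contributes $\Ord(e^{\eta N-zE})$. Since $\eta$ is arbitrary,
\be
\label{eq:upper}
S_+-S^{(N)}=\Ord\big(a^{4E(\nu)-\epsilon}\big)\quad
\text{for every }\epsilon>0\,.
\ee
Because $\re u\geq0$ on the path, the same bound holds on all of $[z,z+h]$ at
fixed $N$. Inserting it into Eq.~(\ref{eq:sumrule}) gives our main result:
\begin{align}
\label{eq:main}
G_+={}&\frac{36}{\pi^2}\,
\frac{\int_z^{z+h}dz'\left[\langle P\rangle-S^{(N)}\right](z')}
{a^4(z)-a^4(z+h)}\nonumber\\
&+\Ord(a^2)+\Ord\big(a^{4E(\nu)-4-\epsilon}\big)\,.
\end{align}
Its inputs are $\beta_0$, the plaquette, two values of the lattice spacing and
$N$ perturbative coefficients. The real part gives the condensate and the
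imaginary part its ambiguity, with the same accuracy.

The exponent is elementary. With $\lambda=\coth\tau$, the condition
$\nu=-M'(\tau)$ reads
\be
\label{eq:nu}
\nu=
\begin{cases}
M\sqrt{(1-M)(1+\kappa M)}\,,&\tau\geq\tau_c\,,\\[4pt]
\dfrac{\lambda^3-\lambda}{\sqrt{4\kappa\lambda^2+(1-\kappa)^2}}\,,&\tau\leq\tau_c\,.
\end{cases}
\ee
For $\kappa=0$ and $\nu\geq\nu_c=2/\sqrt{27}$ this becomes
\be
\label{eq:E0}
E=\frac{\lambda^2}{2}+\frac\nu2\ln\frac{\lambda+1}{\lambda-1}\,,\quad
\lambda^3-\lambda=\nu\,.
\ee
At $\nu=1$ we have $\lambda=1.32472$ and $4E=7.4465$. Further values are
listed in Table~\ref{tab}. The condensate is resolved once $E>1$, which
requires only 30\% of the orders up to the minimal term. For $\nu\geq0.66$ the
summation error is smaller than the contribution of dimension six operators.

\begin{table}
\caption{The summation error is $a^{4E(\nu)}$ for $N=\nu z$ coefficients.
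The first two rows assume that no singularity on the negative axis interferes.
The last three follow from Eqs.~(\ref{eq:M}), (\ref{eq:E}) and (\ref{eq:nu}).
The case $\kappa=2$ is that of the Adler function.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccc}
Method&$\nu$ for $a^4$&$\nu$ for $a^6$&$4E(1)$\\\hline
Truncation~\cite{BBP2}&1&never&4\\
Exact terminant~\cite{ALP2}&0.457&1.5&5.62\\
Eq.~(\ref{eq:SN}), $\kappa=0$&0.291&0.655&7.45\\
Eq.~(\ref{eq:SN}), $\kappa=1$&0.383&0.963&6.10\\
Eq.~(\ref{eq:SN}), $\kappa=2$&0.457&1.20&5.57
\end{tabular}
\end{ruledtabular}
\end{table}

To compare with Ref.~\cite{ALP2}, suppose that $Z_P$ and the whole
$\beta$-function were known. The remainder after $N$ terms and the terminant
is then set by the singularity at $u=3/2$ and has size $N!\,(3z/2)^{-N}$.
For $\nu\leq3/2$ the corresponding exponent is
\be
E_{\mathrm H}(\nu)=\nu\left(1+\ln\frac{3}{2\nu}\right)
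=\min_{\tau\geq0}\left[\tfrac32e^{-\tau}+\nu\tau\right].
\ee
We claim that $E(\nu)>E_{\mathrm H}(\nu)$ for all these $\nu$ and all
$\kappa\leq1$. It suffices to show $M>3\xi/2$, where $\xi=e^{-\tau}$.
By Schwarz's lemma $M$ grows with the domain, so we may set $\kappa=1$.
For $\xi\leq\sqrt2-1$ we have $M=2\xi/(1+\xi^2)>3\xi/2$. For larger $\xi$ we
have $M=(1+\xi^2)/[2(1-\xi^2)]$, and the claim follows from
$3\xi(1-\xi^2)\leq2/\sqrt3<1+\xi^2$.
For $5.8\leq\beta\leq6.65$, an error of order $a^6$ corresponds to 42--48
coefficients with an exact terminant, which is more than are known.
With Eq.~(\ref{eq:SN}) and $\kappa=0$ it corresponds to 19--21.

We now show that the exponent in Eq.~(\ref{eq:upper}) cannot be improved.
Consider any rule, linear or not, that estimates the PV sum from $z$ and
$p_0,\ldots,p_{N-1}$. The rule may also use $Z_P$ and any fixed number of
further terms in the expansion of $B$ about $u=1$. As in Ref.~\cite{CD2}, we
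perturb $B$ by a function that the rule cannot see,
\be
f_k=w^k\left(\frac{1-w}{2}\right)^J,\quad k\in\{N,N+1\}\,.
\ee
It has real Taylor coefficients, the first $N$ of which vanish. It obeys
$|f_k|\leq1$ in the cut plane and is $\Ord(|1-u|^{J/2})$ at $u=1$.
For a large enough fixed $J$, the functions $B\pm f_k$ therefore satisfy (A)
and give the rule identical input. For one of them the error is at least
$|\re S_+[f_k]|$.

It remains to exclude a cancellation in this integral. By Hadamard's three
circles theorem, applied to $e^{u(w)}$, the function $M$ is convex.
It is nowhere linear, so the minimum in Eq.~(\ref{eq:E}) is attained at a
single point $u_*$, $w_*$ of $\Gamma$. On $\Gamma$, $\re u$ is stationary along
each circle, which gives $M'(\tau)=-w\,du/dw$. Hence $w\,du/dw=\nu$ at $w_*$,
and this point is a saddle of $u-\nu\ln w$.

Since $w\,du/dw$ is a non-constant rational function, for all but finitely
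many $\nu$ the saddle is simple and has $\tau\neq\tau_c$. The path $\Gamma$
then crosses it smoothly, and the saddle point theorem~\cite{Olver} gives
\be
S_+[f_k]=z^{-1/2}e^{-zu_*}w_*^k\left[A+o(1)\right],
\ee
with the same constant $A\neq0$ for both values of $k$. If $w_*$ is real, so is
$A$. If it is not, the two leading terms differ by the fixed non-real factor
$w_*$, so they cannot both be nearly imaginary. In either case, for large $z$,
\be
\label{eq:lower}
\max_{k=N,N+1}\left|\re S_+[f_k]\right|\geq Cz^{-1/2}e^{-zE(\nu)}
\ee
with $C>0$. For an exceptional $\nu$ we use the $f_k$ of a slightly larger
value and the continuity of $E$.

The perturbation can be made independent of $z$. Take
$B+\sum_j\pm j^{-2}f_{k_j}$, where $k_j$ attains the maximum in
Eq.~(\ref{eq:lower}) at $z=z_j$. At fixed $z$ we have $S_+[f_k]\to0$ as
$k\to\infty$. If the $z_j$ increase fast enough, the terms after the $j$th are
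thus negligible at $z_j$. The input of the rule at $z_j$ depends only on the
terms before the $j$th, so each sign can be chosen in turn to give the larger
error. It follows that no rule has an error $\Ord(a^{4E(\nu)+\epsilon})$ for
all series satisfying (A). A better exponent requires more information, for
instance the exact discontinuity or bounds on further Riemann sheets.

Power accuracy itself needs much less than (A). Suppose only that $S_+$ exists
and that $B$ is analytic in a disc $|u|<R$ slit along $[1,R)$. The error
estimate of Ref.~\cite{ALP2} requires this with $R=3/2$. Let $w$ now map the
slit disc onto the unit disc with $w(0)=0$, and take $\nu=1$.
On $0<u<1$, Schwarz's lemma gives $u-\ln|w|\geq u-\ln u>1$. Near the tip of
the slit, $-\ln|w|=C\,\re s+\Ord(|s|^2)$ with $s=\sqrt{1-u}$ and $C>0$.
We follow the real axis to a small $s=\sigma$ and continue straight to
$s=\sigma-2i\sigma$. On this piece $\re u-\ln|w|=1+C\sigma+\Ord(\sigma^2)>1$,
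and at its end $\re u=1+3\sigma^2$. If the integrals $W_k$ are stopped there,
the proof of Eq.~(\ref{eq:upper}) applies with some exponent $E>1$.
Equation~(\ref{eq:main}) then still converges like a power of $a$.

For the renormalon term the gain can be bounded explicitly at realistic
couplings. Take $\kappa=0$ and
\be
B=(1-u)^{-1-\gamma}=\exp\left[4(1+\gamma)\,\mathrm{artanh}\,w\right].
\ee
The $q_k$ are positive and bounded by the coefficients of $(1+w)^6/(1-w)^6$,
hence by $64\binom{k+5}{5}$. Their tail is at most
$64\binom{N+5}{5}|w|^N(1-|w|)^{-6}$.
With $u=x+iy$, the complex part of $\Gamma$ is the hyperbola $y^2=3x^2-2x$,
so $\int_\Gamma|du|\,e^{-x}\leq1+\sqrt3$. On that part $2x=\lambda^2$ and
$(1-|w|)^{-6}\leq(1+\lambda)^6\leq28e^{2x}$. The final bound also holds on the
real part, where $|w|\leq2-\sqrt3$. Integrating along all of $\Gamma$ gives
\be
|S_+-S^{(N)}|\leq4900\binom{N+5}{5}
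e^{-(z-3)E\left(\frac{N}{z-3}\right)}\,.
\ee
At $\beta=6$, where $z=28.71$, Ref.~\cite{ALP2} keeps $N=29$ terms.
Equation~(\ref{eq:E0}) gives $E(1.128)=1.985$, so the bound is $0.28\,e^{-z}$.
For comparison, $\im S_+=\pi z^\gamma e^{-z}/\Gamma(1+\gamma)=591\,e^{-z}$.
The truncation error of this series is $206\,e^{-z}$, as follows from Table~1
of Ref.~\cite{ALP2} after dividing by $8\pi Z_P/\beta_0$. The terminant
corrects that error to within the 40\% uncertainty of $Z_P$.
Equation~(\ref{eq:SN}) corrects it to within 0.14\% without using $Z_P$.

The price is a greater sensitivity to errors of the $p_n$. Let $\kappa=0$ and
change each term $p_n\al^{n+1}$ by at most $\Delta$. Then $B$ changes by at
most $\Delta ze^{z|u|}$. On the circle $|w|=e^{-2\tau}$ with $\tau\leq\tau_c$
we have $|u|\leq\sinh^{-2}\tau=2M(\tau)-1$. Cauchy's estimate, together with
$|W_k|\leq Ce^{-zE(k/z)}$ from integration along $\Gamma$, gives
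\be
|\delta q_kW_k|\leq C\Delta z\,e^{z[2M(\tau)+2\mu\tau-1-E(\mu)]}\,,
\ee
where $\mu=k/z$. For $\mu\geq\nu_c$ the best $\tau$ turns the bracket into
$E(\mu)-1$. For $\mu<\nu_c$ we take $\tau=\tau_c$. The bracket is then convex
in $\mu$, with end point values $1/3$ and $0.17$. For $E(\nu)\geq4/3$ we
conclude that
\be
\label{eq:noise}
|\delta S^{(N)}|\leq C\Delta z^2e^{z[E(\nu)-1]}\,.
\ee
Terms known to $\Ord(a^8)$ are thus sufficient for the $\Ord(a^2)$ accuracy of
Eq.~(\ref{eq:main}), up to an arbitrarily small power.

We have not evaluated Eq.~(\ref{eq:main}) on data, and we do not claim that
the published coefficients would reduce the error of Eq.~(\ref{eq:ALP}).
There are two reasons for caution. First, the exponential in
Eq.~(\ref{eq:noise}) is about $2\times10^6$ at $\beta=6$ and $E=3/2$, so an
analysis needs the full covariance matrix and probably more precise
coefficients. Second, the constant in Eq.~(\ref{eq:upper}) depends on $B$.
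The bare coupling is a poor expansion parameter, and this constant may be much
larger for the full series than in the above example.

The derivation of Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) uses nothing
specific to the plaquette. For a leading renormalon of dimension $d$ one sets
$z=2\pi d/(\beta_0\al)$, and the error is $a^{dE(\nu)}$. The static
self-energy $a\delta m$, which defines the heavy quark binding energy
$\overline\Lambda$~\cite{BBP2}, has $d=1$. With $\kappa=0$ we find $E>2$ for
$\nu\geq1.15$. The summation error of $\overline\Lambda$ is then
parametrically smaller than its $\Ord(a)$ discretization error.

For the continuum Adler function at momentum $Q$, the first ultraviolet
renormalon is at $u=-1/2$, so $\kappa=2$. Truncation leaves a $1/Q^2$ error,
which conformal mapping is known to remove~\cite{ANR,CF1}.
Table~\ref{tab} gives the number of orders required: the $1/Q^4$ term is
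resolved for $\nu\geq0.46$, and under (A) no method can guarantee this for
$\nu\leq0.45$.

In conclusion, given (A) and (B), Eq.~(\ref{eq:main}) determines the PV gluon
condensate and its ambiguity with errors that are powers of the lattice
spacing. It contains neither $Z_P$ nor a truncated Wilson coefficient, which
are two of the four largest error sources in Eq.~(\ref{eq:ALP}). Its summation
error is parametrically smaller than that of an exact leading terminant at the
same order, and its exponent, Eq.~(\ref{eq:E}), is the best possible.

The improvement concerns the approach to the continuum limit, and
Eq.~(\ref{eq:ALP}) remains the best numerical value. For future computations
the result means that the series need not be followed to its minimal term,
provided that its lower orders are computed more precisely.

\end{document}
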